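# Cut toggling in near-linear time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henzinger, Jin, Peng and Williamson proved that their cut-toggling algorithm, with batching, sparsification and recursion, solves Laplacian systems in almost-linear time. We give a short proof of a stronger, near-linear bound. We split a batch of toggles in half and pass the effect of the first half to the second through an independent sample of edges. The analysis is one induction on means and second moments, with no spectral sparsifier or concentration inequality. We also give short proofs of their iteration bound and of their time bound for their own recursion.

## 1. Results

Let $G=(V,E)$ be a connected simple graph with $n$ vertices, $m$ edges, resistances $r_a>0$ and Laplacian $L$. Let $b\in\mathbb R^V$ sum to zero, and let $Lx^*=b$. Write $\|x\|_L^2=x^\top Lx$ and $p(C)=\sum_{v\in C}p_v$, and let $|\cdot|$ be the Euclidean norm. The energy of a flow $f$ is $\mathcal E(f)=\frac12\sum_a r_af_a^2$. Let $f^*$ be the electrical flow with supplies $b$.

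Arithmetic has unit cost, and iteration counts are rounded up. In time bounds we take $\epsilon\le\frac12$; for larger $\epsilon$, use $\frac12$.

Fix a rooted spanning tree $T$. The stretch $\operatorname{st}(a)$ of an edge $a$ is the resistance of the tree path between its ends, divided by $r_a$. Put $\tau=\sum_{a\in E}\operatorname{st}(a)$. As in [7], we use the following result.

> **Low-stretch trees** (Abraham and Neiman [1]). A spanning tree with $\tau=O(m\log n\log\log n)$ can be found in $O(m\log n\log\log n)$ time.

For $e\in T$, let $C_e$ be the set of vertices below $e$. Let $1/R_e$ be the sum of $1/r_a$ over the edges $a$ with exactly one end in $C_e$.

The algorithm **Dual KOSZ** [7] starts from $x=0$ and repeatedly *toggles a cut*. It draws $e\in T$ with probability proportional to $r_e/R_e$, and adds $R_e\cdot(b-Lx)(C_e)$ to every potential in $C_e$. It returns $x$ and the *tree-defined flow*, which is the unique flow with supplies $b$ that equals $(x_v-x_w)/r_a$ on each non-tree edge $a=(v,w)$.

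### Previous results

Henzinger, Jin, Peng and Williamson [7] proved the following two theorems.

**Theorem 1.** After $\tau\ln(\tau/\epsilon)$ toggles, Dual KOSZ returns $x$ and $f$ with
$$\mathbb E\|x^*-x\|_L^2\le\frac\epsilon\tau\|x^*\|_L^2,\qquad \mathbb E\,\mathcal E(f)\le(1+\epsilon)\mathcal E(f^*).$$

**Theorem 2.** For every $\delta\in(0,1)$, Dual KOSZ with batching, sparsification and recursion finds $x$ with $\mathbb E\|x^*-x\|_L^2\le\epsilon\|x^*\|_L^2$ in time
$$O\big(m^{1+\delta}(\log n)^{8/\delta}(\log\tfrac1\epsilon)^{1/\delta}\big).$$

To my knowledge, Theorem 2 is the best known bound for cut toggling, and the only proof is the one in [7] and its companion version [8]. That proof combines a duality-gap analysis, a formula for block updates, and a perturbation bound for pseudoinverses. Each recursive call builds a new low-stretch tree and contracts the graph. It then invokes the spectral sparsifier of [10], which rests on spanners and the matrix Freedman inequality.

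The authors ask in [8, "Future Work"] whether batching and additive approximation can give near-linear time. Other methods achieve this. Examples are cycle toggling [5] and the $O(m(\log\log n)^{O(1)}\log\frac1\epsilon)$ solver of [4], and we do not improve on those.

### What is new

**Theorem 3.** Dual KOSZ with the batching, sparsification and recursion of Section 3 finds $x$ with $\mathbb E\|x^*-x\|_L^2\le\epsilon\|x^*\|_L^2$ in worst-case time
$$O\big(m\log^4n\,\log\log n\,\log\tfrac1\epsilon\big).$$
It changes the potentials only through $O(\tau\log\frac1\epsilon)$ updates. Each adds a constant on one set $C_e$ of one fixed tree, with $e$ drawn independently from the distribution of Dual KOSZ.

This implies the bound of Theorem 2 for all $\delta$ at once, and answers the question in [8]. The only outside theorem used is the low-stretch tree, which is computed once.

The proof is simpler because each sparse sample of the graph is applied to just **one vector, which is independent of the sample**. A one-line variance bound therefore replaces spectral sparsification. Contraction, duality gaps and perturbation bounds are not needed either.

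Section 2 sets up coordinates and proves Theorem 1. Section 3 proves Theorem 3. Our recursion differs from Algorithm 4 of [7], so Section 4 separately proves Theorem 2 for that algorithm, with $\log\frac1\epsilon$ in place of $(\log\frac1\epsilon)^{1/\delta}$.

**Credit for ideas.** Section 2 uses the standard analysis of randomized coordinate descent [11]; the analogous view of cycle toggling is in [5, §9]. The description of stretch as a trace is from [12]. Sampling edges by stretch is from [9], and (4) is the usual variance bound for sampled matrix products [2]. Our recursion is a form of nested variance reduction [13]. Coordinate steps were combined with one level of variance reduction in [6].

## 2. Tree coordinates

Orient tree edges toward the root and other edges arbitrarily. Normalize potentials to vanish at the root. Every such vector is uniquely $x=Su$ with $u\in\mathbb R^T$, where column $e$ of $S$ is $\sqrt{r_e}\,\mathbf 1_{C_e}$. Define $A\in\mathbb R^{E\times T}$ by
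$$A_{ae}=\sqrt{r_e/r_a}\,\big(\mathbf 1_{C_e}(v)-\mathbf 1_{C_e}(w)\big)\qquad\text{for }a=(v,w).$$
Then $(Au)_a=(x_v-x_w)/\sqrt{r_a}$. The system $Lx=b$ becomes $Mu=\beta$, where
$$M=A^\top A=S^\top LS,\qquad \beta=S^\top b.$$
Let $u^*$ be its solution.

Write $A_a$ for row $a$ of $A$, viewed as a column vector. The edge $a$ crosses $C_e$ exactly when $e$ lies on its tree path. Hence $|A_a|^2=\operatorname{st}(a)$ and $\operatorname{tr}M=\tau$. Also $M_{ee}=r_e/R_e$. The rows of $A$ indexed by $T$ form the identity matrix, so
$$I\preceq M\preceq\tau I. \tag{1}$$

The *residual* at $u$ is $\rho=\beta-Mu=S^\top(b-Lx)$. The *error* is
$$\operatorname{err}(u)=\|x^*-x\|_L^2=\rho^\top M^{-1}\rho.$$
Adding $y$ to $u$ decreases the error by the *gain*
$$\Phi_\rho(y)=2\rho^\top y-y^\top My.$$

In these coordinates, a step of Dual KOSZ adds to $u$ the following random vector.

> **Toggle**$(\rho)$: Draw $e\in T$ with probability $M_{ee}/\tau$. Return the vector $y$ with $y_e=\rho_e/M_{ee}$ and all other entries zero.

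Its gain is $\rho_e^2/M_{ee}$. Therefore
$$\mathbb E\,y=\rho/\tau,\qquad \mathbb E\,\Phi_\rho(y)=|\rho|^2/\tau. \tag{2}$$

**Proof of Theorem 1.** By (1), $\operatorname{err}(u)\le|\rho|^2\le\tau\operatorname{err}(u)$. So by (2), $k$ toggles starting from any $u$ reach a point $u'$ with
$$\mathbb E\operatorname{err}(u')\le(1-1/\tau)^k\operatorname{err}(u)\le \exp(-k/\tau)\operatorname{err}(u). \tag{3}$$
This gives the first claim.

Represent a flow $f$ by $g_a=\sqrt{r_a}f_a$. Its energy is $\frac12|g|^2$. It has supplies $b$ exactly when the flow out of each $C_e$ is $b(C_e)$, that is, when $A^\top g=\beta$. The electrical flow is $g^*=Au^*$. The tree-defined flow is $g=Au+\bar\rho$, where $\bar\rho$ is $\rho$ extended by zero off $T$.

The vector $g-g^*$ lies in $\ker A^\top$. It is thus orthogonal both to $g^*$ and to $\bar\rho-(g-g^*)=A(u^*-u)$. Hence
$$|g|^2-|g^*|^2=|g-g^*|^2\le|\rho|^2\le\tau\operatorname{err}(u).$$
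By the first claim, the right side has expectation at most $\epsilon\|x^*\|_L^2=\epsilon|g^*|^2$. ∎

## 3. Proof of Theorem 3

### The algorithm

Let $h\ge1$ be the least integer with $2^h\ge\tau$. Define **Batch**$(1,\rho)=$ **Toggle**$(\rho)$. For $k=1,2,4,\dots,2^{h-1}$, define the following procedure, which uses fresh randomness in every step.

> **Batch**$(2k,\rho)$:
>
> 1. $y\leftarrow$ **Batch**$(k,\rho)$.
> 2. Draw $N=16hk$ independent edges $a_1,\dots,a_N$, choosing $a$ with probability $\operatorname{st}(a)/\tau$. Let
> $$\widetilde M=\frac\tau N\sum_{i=1}^N\frac{A_{a_i}A_{a_i}^\top}{|A_{a_i}|^2}.$$
> 3. $y'\leftarrow$ **Batch**$(k,\rho-\widetilde My)$.
> 4. Return $y+y'$.

With $M$ in place of $\widetilde M$ throughout, this would be exactly $2k$ steps of Dual KOSZ.

The solver starts from $u=0$ and runs $\lceil5\ln\frac1\epsilon\rceil$ *phases*. Each phase computes the exact residual $\rho$ and adds **Batch**$(2^h,\rho)$ to $u$.

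### Convergence

For fixed $y$, the vector $\widetilde My$ is an average of $N$ independent vectors with mean $My$. Bounding their variance by their second moment gives
$$\mathbb E\,|(M-\widetilde M)y|^2\le\frac1N\sum_a\frac{|A_a|^2}{\tau}\cdot\frac{\tau^2(A_a^\top y)^2}{|A_a|^2}=\frac\tau N\,y^\top My. \tag{4}$$

Put
$$Q=I-M/\tau,\qquad B_k=\tfrac1\tau(I+Q+\dots+Q^{k-1}).$$
These symmetric matrices commute, and $0\preceq Q\preceq(1-1/\tau)I$ by (1). Therefore
$$MB_k=I-Q^k,\qquad B_{2k}=B_k+Q^kB_k,\qquad 0\preceq B_k\preceq B_{k+1},\qquad B_k\preceq\tfrac k\tau I. \tag{5}$$

**Lemma.** For $k=2^j$ with $0\le j\le h$, and for every $\rho$, the output $y$ of **Batch**$(k,\rho)$ satisfies
$$\mathbb E\,y=B_k\rho,\qquad \mathbb E\,\Phi_\rho(y)\ge\Big(\frac12-\frac j{4h}\Big)\rho^\top B_{2k}\rho.$$

*Proof.* The case $j=0$ follows from (2), since $B_1=I/\tau$ and $B_2\preceq2I/\tau$.

Assume the lemma for $k=2^j$ with $j<h$, and put $\theta=\frac12-\frac j{4h}>0$. In **Batch**$(2k,\rho)$, write
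$$\xi=(M-\widetilde M)y,\qquad \rho'=\rho-My+\xi,$$
so that $\rho'$ is the argument of the second recursive call.

*The mean.* The sample is independent of $y$, so $\mathbb E[\xi\mid y]=0$. Hence $\mathbb E\rho'=\rho-MB_k\rho=Q^k\rho$. By induction, $\mathbb E[y'\mid y,\xi]=B_k\rho'$. Thus
$$\mathbb E(y+y')=B_k\rho+B_kQ^k\rho=B_{2k}\rho.$$

*The gain.* Expanding the definition of $\Phi$ gives
$$\Phi_\rho(y+y')=\Phi_\rho(y)+\Phi_{\rho'}(y')-2\xi^\top y'. \tag{6}$$
For the first two terms, use the induction hypothesis, then Jensen's inequality, then (5):
$$
\begin{aligned}
\mathbb E\big[\Phi_\rho(y)+\Phi_{\rho'}(y')\big]
&\ge\theta\,\rho^\top B_{2k}\rho+\theta\,\mathbb E\big[\rho'^\top B_{2k}\rho'\big]\\
&\ge\theta\,\rho^\top(B_{2k}+Q^kB_{2k}Q^k)\rho
=\theta\,\rho^\top B_{4k}\rho.
\end{aligned}
$$
For the last term, the two conditional means above, followed by (5) and (4), give
$$\mathbb E[\xi^\top y']=\mathbb E[\xi^\top B_k\rho']=\mathbb E[\xi^\top B_k\xi]\le\frac k\tau\,\mathbb E|\xi|^2\le\frac1{16h}\,\mathbb E[y^\top My].$$
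Since $\mathbb E\,\Phi_\rho(y)\ge0$ by induction,
$$\mathbb E[y^\top My]=2\rho^\top B_k\rho-\mathbb E\,\Phi_\rho(y)\le2\rho^\top B_{4k}\rho.$$
Substituting into (6) yields $\mathbb E\,\Phi_\rho(y+y')\ge(\theta-\frac1{4h})\rho^\top B_{4k}\rho$. ∎

Take $k=2^h\ge\tau$. By the lemma and (5), the expected gain of a phase starting at $u$ is at least
$$\tfrac14\rho^\top M^{-1}(I-Q^{2k})\rho\ \ge\ \tfrac14\big(1-\exp(-2)\big)\operatorname{err}(u)\ \ge\ \tfrac15\operatorname{err}(u).$$
After $\lceil5\ln\frac1\epsilon\rceil$ phases, the expected error is therefore at most $\epsilon\|x^*\|_L^2$. Each phase makes $2^h\le2\tau$ toggles.

### Running time

No matrix needs to be formed. We store two global vertex vectors: the potentials $x=Su$, and a vector $p$ representing the argument $\rho=S^\top p$ of the current call. A phase begins by setting $p=b-Lx$. A call with output $y$ adds $Sy$ to $x$ and leaves $p$ as it found it.

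A toggle adds $R_e\,p(C_e)$ to $x$ on $C_e$.

In **Batch**$(2k,\cdot)$ we have $\widetilde M=S^\top\widetilde LS$. Here $\widetilde L$ is the Laplacian of the sampled edges, with weight $\tau/(Nr_a\operatorname{st}(a))$ for each draw of $a$. The call runs as follows.

- Draw the sample first. Read $x$ at its at most $2N$ endpoints before and after the first recursive call.
- From the differences, compute $z=\widetilde LSy$, which has at most $2N$ nonzero entries.
- Subtract $z$ from $p$, make the second recursive call, and add $z$ back.

Number the vertices in depth-first order, so that each $C_e$ is an interval. A binary tree of partial sums [3] changes an entry of an array, or sums an interval, in $O(\log n)$ time. Use one for $p$ and one for the consecutive differences of $x$. Adding a constant to an interval of $x$ changes at most two differences, and reading an entry of $x$ is a prefix sum. Drawing an edge or a cut takes $O(\log n)$ time by binary search.

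So **Batch**$(2k,\cdot)$ takes $O(hk\log n)$ time outside its recursive calls. Each of the $h+1$ levels of a phase costs $O(2^hh\log n)$. With a low-stretch tree, a phase costs
$$O(\tau h^2\log n)=O(m\log^4n\log\log n).$$

It remains to compute the numbers $\operatorname{st}(a)$ and $R_e$ at the start. Find the lowest common ancestor $c$ of the ends of each edge $a=(v,w)$, in $O(m\log n)$ total time. The distances of $v,w,c$ from the root give $\operatorname{st}(a)$. For each $a$, place charges $1/r_a,\ 1/r_a,\ -2/r_a$ at $v,w,c$ respectively. Then $1/R_e$ is the total charge in $C_e$, so one pass up the tree gives every $R_e$. This proves Theorem 3. ∎

**Remark.** The conditional lower bound in [7] concerns multiplicative approximation of cut flows under arbitrary updates. It does not apply here, because $p(C_e)$ has additive error.

## 4. Theorem 2 for the original recursion

This section is independent of Section 3. Algorithm 4 of [7] calls the following sparsifier as part of its definition. We state it with accuracy $1/5$ and output weights multiplied by $5/4$.

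> **Spectral sparsifier** [10, Theorem 1.2]. Given a connected graph $H$ with $n'\le n$ vertices and $m'$ edges, one can compute in $O(m'\log^2n\log\log n)$ time a graph $\widetilde H$ with $O(n'\log^2n\log\log n)$ edges such that, with probability at least $3/4$,
> $$L_H\preceq L_{\widetilde H}\preceq\tfrac32L_H. \tag{7}$$

In the terminology of [7], this is a $\frac12$-spectral sparsifier.

The algorithm solves instances with at most $n_0$ vertices exactly, where $n_0$ is a large absolute constant. On a larger instance it computes a low-stretch tree, of stretch $\tau$. It then starts from zero and repeats this *round*:

1. Draw $d$ tree edges as in Dual KOSZ. Contract all other tree edges to obtain $H$. Sum the residual $b-Lx$ over each contracted class to obtain $p$.
2. Sparsify $H$ and solve $L_{\widetilde H}y=p$ recursively. If $\widetilde H$ is disconnected, then (7) has failed and we skip the round.
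3. Add $y$ to $x$, constant on each class, unless its gain $2p^\top y-y^\top L_Hy$ is negative.

With $m,n$ referring to the original input, choose
$$\Lambda=\log^4n,\qquad J=\max\{3,\lceil1/\delta\rceil\},\qquad q=\lceil\Lambda m^{1/J}\rceil.$$
Each call uses $d=\lceil\tau/q\rceil$ for its own $\tau$. Recursive calls run $8q$ rounds, and the top call runs $\lceil8q\ln\frac1\epsilon\rceil$.

**Time.** Consider a call with $m'$ edges. If $\tau\le q$, its children have two vertices and are base cases. Otherwise they have at most $d+1\le3\tau/q$ vertices, and hence
$$O\big(m'\log^3n(\log\log n)^2/q\big)\le\Lambda m'/(8q)$$
edges, since $n>n_0$. So a non-base call at depth $j$ has at most $m(\Lambda/8q)^j\le m^{1-j/J}$ edges. This forces $j<J$.

There are $O((8q)^{j+1}\log\frac1\epsilon)$ rounds at depth $j$. Each costs $O(\log^3n)$ per edge, including its share of the tree computation and any base-case child. The total is
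$$O\Big(qm\log^3n\,\log\tfrac1\epsilon\sum_{j<J}\Lambda^j\Big)=O\big(m^{1+1/J}(\log n)^{4(J+1)}\log\tfrac1\epsilon\big).$$
If $\delta<\frac12$, then $1/J\le\delta$ and $4(J+1)\le8/\delta$. If $\delta\ge\frac12$, then $J=3$ and $m^{4/3}\log^{16}n=O(m^{1+\delta})$. In both cases the time is $O(m^{1+\delta}(\log n)^{8/\delta}\log\frac1\epsilon)$.

**Error.** We show, by induction upward from the base cases, that each round removes in expectation at least a $1/(8q)$ fraction of the current error $D$. This implies that every recursive call achieves in expectation at least half of its maximum possible gain, as a base case also does.

Let $\Gamma=\max_y(2p^\top y-y^\top L_Hy)$. Toggling the $d$ sampled cuts one by one would add a vector that is constant on each contracted class. So $\Gamma$ is at least the gain of those toggles, and (3) gives
$$\mathbb E\,\Gamma\ge\big(1-\exp(-1/q)\big)D\ge\frac D{2q}.$$
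Now condition on $H$ and on an $\widetilde H$ satisfying (7). By induction, the recursive output $y$ satisfies
$$\mathbb E[2p^\top y-y^\top L_Hy]\ \ge\ \mathbb E[2p^\top y-y^\top L_{\widetilde H}y]\ \ge\ \tfrac12\max_z\big(2p^\top z-\tfrac32z^\top L_Hz\big)=\frac\Gamma3.$$
When (7) fails, step 3 keeps the gain nonnegative. The expected gain of a round is therefore at least $\frac34\cdot\frac13\cdot\frac D{2q}=\frac D{8q}$, which completes the induction. The top call thus ends with expected error at most $\epsilon\|x^*\|_L^2$. This proves Theorem 2. ∎
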